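# A Single-Potential Proof for Controlled Sensing in Sequential Multihypothesis Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential testing of finitely many hypotheses with controlled observations is considered. Nitinawarat, Atia and Veeravalli proved that Chernoff's test, supplemented by sparse exploration, is asymptotically optimal in terms of the decision risks. A short, self-contained proof of their theorem is given. Achievability is reduced to one inequality: a sum of two powers of the likelihood ratios contracts in expectation at the optimal rate, whether or not the current maximum likelihood estimate is correct. The proof needs only finite Kullback-Leibler distances. It covers every exploration schedule of density zero, including the empty one. The companion theorem on hard risk constraints follows from the same inequality.

## I. Introduction

In controlled sensing, a decision-maker uses past data to choose which experiment to perform next. For hypothesis testing, the classical rule is that of Chernoff [2]: perform the randomized experiment that best separates the maximum likelihood (ML) hypothesis from its rivals, and stop once its lead is large.

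This paper concerns the main result of Nitinawarat, Atia and Veeravalli on this rule [1, Theorem 3]. It states that a modified Chernoff test has asymptotically the smallest expected sample size permitted by its risks, under all hypotheses at once. Individual controls are allowed to be useless for some pairs of hypotheses. The fixed sample size results of [1] are separate and are not treated here.

Our proof follows a single process. Let $i$ be the true hypothesis and let $\Lambda_j(n)$ be the likelihood ratio of $j$ to $i$ after $n$ observations. For a small $s>0$, set

$$
\Phi_n=\sum_{j\ne i}\Big(\Lambda_j(n)^{s}+\Lambda_j(n)^{1/2}\Big).
$$

When the ML estimate is correct, every term contracts at least at the desired rate. When it equals some $j\neq i$, the term $\Lambda_j(n)^{1/2}$ is the largest one, and the control chosen to confirm $j$ shrinks it by a fixed factor. For small $s$ this is more than enough. Markov's inequality then bounds the stopping time.

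### A. Relationship to Prior Work

Chernoff [2] and Bessler [3] proved asymptotic optimality when every control separates every pair of hypotheses. The authors of [1] removed this positivity condition by sampling uniformly at times $\lceil a^l\rceil$, with $a>1$ close to one. Their proof follows Chernoff's and draws on his lemmas. It first bounds the last time at which the ML estimate is wrong. It then splits each log-likelihood ratio into a martingale, a drift error and a main term, and proves concentration for the first two. The finite-sample analysis of Mukherjee, Tripathy and Nowak [5] also passes through the last ML error. Naghshvar and Javidi [4] avoid positivity with a different, two-phase policy.

Cohen and Zhao [6] showed that exploration can be omitted in an anomaly search model. Vaidhiyan, Arun and Sundaresan [7] conjectured that it can be omitted in general. Vershinin, Cohen and Gurewitz [8] give an optimality theorem for a cost-aware Chernoff test without exploration, assuming finite second moments and again bounding the last ML error. Our proof also yields the conjectured conclusion, but we claim no priority for it.

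The closest antecedent of our method is due to Kartik, Nayyar and Mitra [9]. In a fixed-horizon problem, they use the contraction of $\sum_{j\ne i}\Lambda_j^s$ under controls designed for one designated hypothesis $i$. Square roots of likelihood ratios are also a standard tool, and are used in [1] to prove consistency of the ML estimate. The step that we believe is new is to add the two powers, which gives one contraction valid for every value of the ML estimate. It replaces the last-error time, the decomposition and the concentration estimates.

Our converse is not new. It is the argument by Wald's identity and change of measure [10], as used in [11, Lemma 1] and [12]. It is written out in full so that no outside lemma is needed.

### B. Paper Outline

Section II fixes the model. Section III describes the tests and states the theorems. Section IV works through an example, and Sections V and VI contain a discussion and conclusions. All proofs are in the Appendix.

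## II. Preliminaries

The hypotheses form the set $\mathcal M=\{0,\dots,M-1\}$, $M\ge2$, and the controls form a finite set $\mathcal U$. Under hypothesis $i$, given the past and $U_k=u$, the observation $Y_k$ has density $p_i^u$ with respect to a measure $\mu_u$ on an arbitrary measurable space. Let $\mathcal F_n=\sigma(Y^n,U^n)$. A causal policy draws $U_{n+1}$ from a pmf that is a function of $(Y^n,U^n)$, the same function under all hypotheses.

We make two assumptions on the Kullback-Leibler (KL) distances.

- **(A1)** $D(p_i^u\|p_j^u)<\infty$ for all $i,j,u$.
- **(A2)** For all $i\neq j$, there is a $u$ with $D(p_i^u\|p_j^u)>0$.

Condition (A1) is weaker than the second-moment assumption of [1]. Condition (A2) is also imposed in [1, Appendix B], and without it the errors cannot vanish.

For a pmf $q$ on $\mathcal U$, write

$$
D_{ij}(q)\triangleq\sum_u q(u)D(p_i^u\|p_j^u),\qquad d_i^*\triangleq\max_q\min_{j\ne i}D_{ij}(q),
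$$

and fix a maximizer $q_i^*$. Then $0<d_i^*<\infty$, where positivity follows by taking $q$ uniform.

By (A1), $p_i^u$ and $p_j^u$ are mutually absolutely continuous. Whenever a hypothesis $i$ has been fixed, we write

$$
\Lambda_j(n)\triangleq\frac{\ell_j(n)}{\ell_i(n)},\qquad \ell_j(n)\triangleq\prod_{k=1}^n p_j^{U_k}(Y_k),
$$

so that $\Lambda_j(0)=1$. The control probabilities cancel from the likelihood ratio, so $\Lambda_j(n)$ is the density of $\mathbb P_j$ with respect to $\mathbb P_i$ on $\mathcal F_n$. Let $N$ be a stopping time and let $A\subseteq\{N<\infty\}$ belong to $\mathcal F_N$. Summing over the events $A\cap\{N=n\}$ gives

$$
\mathbb P_j\{A\}=\mathbb E_i\big[\Lambda_j(N)\mathbf 1_A\big]. \tag{1}
$$

## III. Sequential Setting

A sequential test consists of a causal policy, a stopping time $N\ge1$, and a decision $\delta=\delta(Y^N,U^N)$ made when $N<\infty$. Fix a prior $\pi$ with $\pi_{\min}\triangleq\min_j\pi(j)>0$. The maximal error probability and the risk of deciding $i$ are

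$$
P_{\max}\triangleq\max_k\mathbb P_k\{\delta\ne k\},\qquad R_i\triangleq\sum_{j\ne i}\pi(j)\,\mathbb P_j\{\delta=i\}.
$$

Clearly $R_i\le P_{\max}$. This section contains two results.

- Theorem 1 is [1, Theorem 3], with a weaker moment assumption and a general exploration schedule.
- Theorem 2 is [1, Theorem 4], on hard risk constraints, with the same relaxations.

### A. The Chernoff Test

Let $\hat i_n$ maximize $\ell_j(n)$ over $j$, with ties broken by any fixed rule. Fix a deterministic set $S\subset\{0,1,2,\dots\}$ of exploration times such that $|S\cap[0,n)|=o(n)$. The policy is as follows.

- If $n\notin S$, draw $U_{n+1}$ from $q^*_{\hat i_n}$.
- If $n\in S$, draw $U_{n+1}$ by any fixed causal rule.

Given $0<c<1$, stop at the first $n\geq 1$ for which

$$
\ell_j(n)\le c\,\ell_{\hat i_n}(n)\quad\text{for all } j\ne\hat i_n, \tag{2}
$$

and decide $\delta=\hat i_N$. The policy does not depend on $c$, and in the analysis we let it run forever.

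The modified Chernoff test of [1] uses uniform controls on $S=\{\lceil a^l\rceil:l\ge0\}$. Adding $0$ to $S$ allows any choice of the first control. The original Chernoff test is the case $S=\emptyset$.

### B. Asymptotic Optimality

**Theorem 1.** *Assume (A1) and (A2). The test above satisfies $P_{\max}\le(M-1)c$. As $c\to0$, it satisfies for each $i\in\mathcal M$*

$$
\mathbb E_i[N]\le\frac{-\log P_{\max}}{d_i^*}\big(1+o(1)\big)\le\frac{-\log R_i}{d_i^*}\big(1+o(1)\big). \tag{3}
$$

*Conversely, every sequence of tests with $\max_kR_k\to0$ satisfies for each $i\in\mathcal M$*

$$
\mathbb E_i[N]\ge\frac{-\log R_i}{d_i^*}\big(1+o(1)\big). \tag{4}
$$

*Remark 1.* For the test of [1], the theorem holds for every $a>1$, and not only for $a$ close to one.

### C. Meeting Hard Constraints on the Risks

Let $\bar R_0,\dots,\bar R_{M-1}>0$ be prescribed. Keep the policy and the ML decision, but stop at the first $n\ge1$ for which

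$$
\pi(j)\,\ell_j(n)\le\frac{\bar R_{\hat i_n}}{M-1}\,\ell_{\hat i_n}(n)\quad\text{for all } j\ne\hat i_n. \tag{5}
$$

This is a rearrangement of the rule in [1, Section IV-C].

**Theorem 2.** *Assume (A1) and (A2). The test with stopping rule (5) has $R_i\le\bar R_i$ for every $i$. As $\max_k\bar R_k\to0$,*

$$
\mathbb E_i[N]\le\frac{-\log\bar R_i}{d_i^*}\big(1+o(1)\big). \tag{6}
$$

*If in addition $\max_k\bar R_k\le K\min_k\bar R_k$ for a constant $K$, then (3) holds.*

*Remark 2.* Since $R_i\le \bar R_i$, the bound (6) matches (4). Optimality in terms of the risks therefore does not require the constraints to be comparable.

## IV. Example

Consider the three-sensor model of [1, Section V], with $\mathcal M=\mathcal U=\{0,1,2\}$ and $0<\epsilon<\frac12$. Under hypothesis $i$, sensor $i$ returns a Bernoulli$(\epsilon)$ sample, and each other sensor returns a Bernoulli$(1-\epsilon)$ sample. Positivity fails, because no sensor separates the two hypotheses other than its own.

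With $\Delta=(1-2\epsilon)\log\frac{1-\epsilon}{\epsilon}$, we have $D_{ij}(q)=(q(i)+q(j))\Delta$. Hence $d_i^*=\Delta$, and $q_i^*$ is the point mass at $i$.

Suppose that hypothesis $0$ is true and $\hat i_n=1$. Outside $S$ the test queries sensor $1$, which leaves $\Lambda_2$ unchanged. This does no harm. The term $\Lambda_1(n)^{1/2}$ is at least a quarter of $\Phi_n$, and in expectation it is multiplied by $h=2\sqrt{\epsilon(1-\epsilon)}$. So $\Phi_n$ loses at least the fraction $(1-h)/4$ in expectation. The proof asks only for a fraction close to $s\Delta$, which is smaller once $s$ is small.

## V. Discussion

Each power in $\Phi_n$ has its own role. The $s$-th powers produce the KL rate as $s\to0$, but taken alone they may contract too slowly when the ML estimate is wrong. The square roots always contract at a rate independent of $s$, but taken alone they do not produce the KL rate. Their sum has both properties.

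Exploration is unnecessary because $q_j^*$ separates $j$ from every other hypothesis, including the unknown true one. Indeed, $\hat i_n\ne i$ implies $\Phi_n\ge1$, so by (10) below $\mathbb P_i\{\hat i_n\neq i\}$ decays exponentially even for $S=\emptyset$. This reasoning uses that the hypotheses are simple. With composite hypotheses, a control designed for one parameter value need not separate it from other values in the same class, and our argument does not apply as it stands.

## VI. Conclusions

We proved the strong asymptotic optimality of the modified Chernoff test from one drift inequality and the classical change-of-measure converse. The same inequality covers the unmodified test and the test with hard risk constraints, assuming only that the KL distances are finite and the hypotheses are distinguishable.

## Appendix: Proofs of Results in Section III

Throughout, $i$ is fixed and $\Lambda_j$ denotes the likelihood ratio of $j$ to $i$.

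### 1) The Converse Proof of Theorem 1

We may assume $\mathbb E_i[N]<\infty$. Put $A=\{\delta=i\}$ and $\alpha=1-\mathbb P_i\{A\}$. Then

$$
\alpha=\sum_{k\ne i}\mathbb P_i\{\delta=k\}\le\frac1{\pi_{\min}}\sum_{k\neq i}R_k\to0. \tag{7}
$$

Once $\alpha<1$, (1) shows that $R_i>0$.

Define the pmf $\bar q(u)=\mathbb E_i\big[\#\{k\le N:U_k=u\}\big]/\mathbb E_i[N]$. Choose $j\ne i$ with $D_{ij}(\bar q)\le d_i^*$, and let $L_k=\log\big(p_i^{U_k}(Y_k)/p_j^{U_k}(Y_k)\big)$. Since $\{N\ge k\}\in\mathcal F_{k-1}$,

$$
-\mathbb E_i[\log\Lambda_j(N)]=\sum_{k\ge1}\mathbb E_i\big[\mathbf 1_{\{N\ge k\}}L_k\big]=\mathbb E_i[N]\,D_{ij}(\bar q)\le d_i^*\,\mathbb E_i[N].
$$

The interchange of sum and expectation is valid because $|L_k|\le L_k+2e^{-L_k}$, and the conditional mean of the right side is at most $\max_uD(p_i^u\|p_j^u)+2$.

Now apply Jensen's inequality to $W=\Lambda_j(N)(1+\mathbf 1_A/R_i)$. By (1), $\mathbb E_i[W]\le1+\mathbb P_j\{A\}/R_i\le1+1/\pi_{\min}$. Therefore

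$$
(1-\alpha)\log\frac1{R_i}-d_i^*\,\mathbb E_i[N]\le\mathbb E_i[\log W]\le\log\Big(1+\frac1{\pi_{\min}}\Big).
$$

Since $\alpha\to0$ and $R_i\to0$, this proves (4). ∎

### 2) The Achievability Proof of Theorem 1

We use the following lemma, which is proved in part 3.

**Lemma 1.** *For every $0<d<d_i^*$ there is an $s\in(0,\frac12]$ such that*

$$
\Phi_n\triangleq\sum_{j\ne i}\Big(\Lambda_j(n)^s+\Lambda_j(n)^{1/2}\Big)
$$

*satisfies*

$$
\mathbb E_i[\Phi_{n+1}\mid\mathcal F_n]\le
\begin{cases}(1-sd)\,\Phi_n,& n\notin S,\\ \Phi_n,& n\in S.\end{cases} \tag{8}
$$

Define

$$
\tau_i(c)\triangleq\inf\{n:\Lambda_j(n)\le c\text{ for all }j\ne i\}. \tag{9}
$$

At time $\tau_i(c)$ the ML estimate is $i$ and (2) holds, so $N\le\tau_i(c)$.

Fix $0<d'<d<d_i^*$, and take $s$ from Lemma 1. Iterating (8) and using $|S\cap[0,n)|=o(n)$, we get

$$
\mathbb E_i[\Phi_n]\le2(M-1)\,e^{-sd\,(n-|S\cap[0,n)|)}\le Ce^{-sd'n}, \tag{10}
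$$

where $C$ depends on neither $n$ nor $c$. Put $b=-\log c$. If $\tau_i(c)>n$, then some $\Lambda_j(n)$ exceeds $c$, and so $\Phi_n>e^{-sb}$. Markov's inequality gives

$$
\mathbb P_i\{\tau_i(c)>n\}\le Ce^{-s(d'n-b)}.
$$

Summing over $n\ge0$, with the trivial bound $1$ for $n<b/d'$, yields

$$
\mathbb E_i[\tau_i(c)]\le\frac b{d'}+1+\frac C{1-e^{-sd'}}.
$$

Since $d'<d_i^*$ is arbitrary,

$$
\mathbb E_i[\tau_i(c)]\le\frac{-\log c}{d_i^*}\big(1+o(1)\big)\qquad\text{as }c\to0. \tag{11}
$$

In particular, the test stops almost surely under each hypothesis. On $\{\delta=i\}$ we have $\Lambda_j(N)\le c$ for $j\neq i$, so (1) gives $\mathbb P_j\{\delta=i\}\le c$. This holds for all $i\ne j$, and hence $R_i\le P_{\max}\le(M-1)c$. Thus $-\log c\le-\log P_{\max}+\log(M-1)$, and (3) follows from (11). ∎

### 3) Proof of Lemma 1

For $j\ne i$, a pmf $q$ and $0<t<1$, let

$$
\rho_j(q,t)\triangleq\sum_uq(u)\int (p_i^u)^{1-t}(p_j^u)^t\,d\mu_u .
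$$

If $U_{n+1}$ is drawn from $q$, then

$$
\mathbb E_i\big[\Lambda_j(n+1)^t\mid\mathcal F_n\big]=\rho_j(q,t)\,\Lambda_j(n)^t.
$$

By Hölder's inequality, $\rho_j(q,t)\le1$. So no term of $\Phi_n$ increases in conditional expectation, which settles $n\in S$.

*Choice of $s$.* We have $D_{ij}(q_i^*)\ge d_i^*>0$ and $D_{ji}(q_j^*)\ge d_j^*>0$. Hence each of $q_i^*$ and $q_j^*$ gives positive mass to a control $u$ under which hypotheses $i$ and $j$ differ. For such a control, $\int\sqrt{p_i^up_j^u}\,d\mu_u<1$ by the Cauchy-Schwarz inequality. Therefore

$$
h\triangleq\max_{j\ne i}\ \max\big\{\rho_j(q_i^*,\tfrac12),\ \rho_j(q_j^*,\tfrac12)\big\}<1 .
$$

Next, let $L=\log(p_i^u/p_j^u)$. The function $(1-e^{-sL})/s$ is integrable under $p_i^u$ for $0<s<1$, and it increases to $L$ as $s\downarrow0$. By monotone convergence,

$$
\frac{1-\rho_j(q_i^*,s)}{s}\to D_{ij}(q_i^*)>d.
$$

We can therefore fix $s\in(0,\frac12]$ so small that

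$$
\max_{j\neq i}\rho_j(q_i^*,s)\le1-sd\qquad\text{and}\qquad sd\le\frac{1-h}{2(M-1)}. \tag{12}
$$

Now let $n\notin S$.

*Case $\hat i_n=i$.* The control is drawn from $q_i^*$. In conditional expectation, each $s$-th power is multiplied by at most $1-sd$, and each square root by at most $h\le1-sd$. This gives (8).

*Case $\hat i_n=j\ne i$.* Here $\Lambda_j(n)\ge1$, and $\Lambda_j(n)\ge\Lambda_k(n)$ for every $k$. Since $s\le\frac12$, the term $\Lambda_j(n)^{1/2}$ is the largest of the $2(M-1)$ terms of $\Phi_n$. The control is drawn from $q_j^*$. In conditional expectation, this term is multiplied by at most $h$, and no other term increases. By (12),

$$
\mathbb E_i[\Phi_{n+1}\mid\mathcal F_n]\le\Phi_n-(1-h)\Lambda_j(n)^{1/2}\le\Big(1-\frac{1-h}{2(M-1)}\Big)\Phi_n\le(1-sd)\,\Phi_n. \qquad ∎
$$

### 4) Proof of Theorem 2

On $\{\delta=i\}$, rule (5) gives $\pi(j)\Lambda_j(N)\le\bar R_i/(M-1)$ for $j\neq i$. By (1), $\pi(j)\mathbb P_j\{\delta=i\}\le\bar R_i/(M-1)$. Summing over $j\ne i$ yields $R_i\le\bar R_i$.

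Let $c_i=\min\{\bar R_i,1\}/M$. At the time $\tau_i(c_i)$ defined in (9), the ML estimate is $i$ and (5) holds. Hence $N\le\tau_i(c_i)$, so the test stops almost surely and (6) follows from (11).

Finally, suppose that $\max_k\bar R_k\le K\min_k\bar R_k$. The inequality in (7), applied to each hypothesis, gives

$$
P_{\max}\le\frac1{\pi_{\min}}\sum_k\bar R_k\le\frac{MK}{\pi_{\min}}\bar R_i .
$$

Thus $-\log\bar R_i\le-\log P_{\max}+O(1)$, and (6) implies (3). ∎
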